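# The K-User Interference Channel with Out-of-Band Relays: Degrees of Freedom and Separability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $K$-user Gaussian interference channel (IC) with constant gains is studied, in which the sources can also reach the destinations through a half-duplex relay on a separate band. Sahin, Simeone and Erkip introduced this model for two users and left open its extension to more users and more relays.

The degrees-of-freedom (DoF) region is determined here for both versions of their model, for every $K$, every matrix of cross gains, and all but countably many values of each direct gain. When the relay has a separate link to each node (Type-I), the region is given by pairwise bounds. When the uplink and downlink are shared (Type-II), it is a polytope indexed by the subspaces of $\mathbb R^K$. It is achieved by broadcasting linear combinations of aligned signals, and a Brascamp–Lieb inequality shows that no other relay operation does better.

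For fully connected ICs, this gives a necessary and sufficient condition for separate coding over the two bands to be DoF-optimal. The condition holds for almost all cross gains, and it then yields the DoF region for any number of relays with generic gains. When it fails, interference forwarding is necessary, and one relay DoF can be worth as many as $K/2$.

## I. Introduction

A terminal with two radios can use one of them to relieve interference on the other. The second band may carry fresh data, or it may describe interference that the destinations then remove. With many users the choice matters more, since a single description may serve several destinations.

Sahin, Simeone and Erkip [1] studied this choice in the two-user IC with an out-of-band relay (IC-OBR). They called the two operations *signal relaying* and *interference forwarding*, and asked when *separable* coding over the IC and the out-of-band relay channel (OBRC) is optimal. They found the capacity in several regimes. They closed by proposing the case of more than two sources and more than one relay, where interference alignment comes into play. That case is the subject of this paper.

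Two lines of earlier work are relevant. The first concerns relaying in the presence of interference. For two users, Tian and Yener [2] approximated the symmetric capacity of the IC-OBR, and Zhou and Yu [3] treated a relay that listens in band and transmits out of band. For $K$ users, in-band relays do not increase the sum DoF of a fully connected time-varying IC [4], although a cognitive relay can [5].

The second concerns the $K$-user IC without a relay. The bound of $K/2$ DoF for fully connected ICs [6] is achieved by alignment for time-varying gains [7] and for almost all constant gains [8]. Explicit conditions are given in [9]–[11], and the bound is not attained for rational gains when $K\ge3$ [9]. Alignment also makes parallel ICs inseparable in general [12], and it determines the DoF of two-hop networks [13].

The main contribution of this paper is the full DoF region of the $K$-user IC-OBR Type-II for arbitrary cross gains (Proposition 4). Zero, rational and low-rank cross gains are all allowed. We also obtain the Type-I region (Proposition 1), the exact condition for separability (Proposition 5), the extreme values of a relay DoF (Proposition 6), and the region with any number of relays for almost all gains (Proposition 7). These are high-SNR results, and the capacity region at finite SNR remains open.

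The achievable schemes build on the constellations of [7]–[9] and on compute-and-forward [14]. The converse adapts the induction over critical subspaces used for Brascamp–Lieb inequalities [15], [16], whose entropic form is due to [17]. The new step is to apply it to the channel inputs conditioned on the relay's transmission. These inputs may be arbitrarily dependent, yet the resulting bounds are exactly the linear-programming dual of the achievable region.

Section II gives the models. Sections III and IV treat Type-I and Type-II, and Section V concludes. Proofs are in the Appendix.

*Notation:* $\mathcal C(x)=\frac12\log_2(1+x)$ and $[K]=\{1,\dots,K\}$. For $S\subseteq[K]$, $\mathbb R^S$ is the subspace of vectors in $\mathbb R^K$ that vanish outside $S$.

## II. System Models

There are $K\ge2$ users. Source $S_i$ has a uniform message $W_i$ of rate $R_i$ for destination $D_i$, and the messages are independent. In each of the $n$ uses of the IC, $D_i$ receives

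$$Y_i=a_{ii}X_i+V_i(X)+Z_i,\qquad V_i(x)=\sum_{j\ne i}a_{ji}x_j. \tag{1}$$

All gains are real, constant and known to all nodes. All noises are independent standard Gaussians. Every transmitter has average power $P$ on each of its links. The IC is *fully connected* if $a_{ji}\neq0$ for all $j\ne i$.

Let $\mathbb F$ be the field of real numbers that are algebraic over the field generated by the cross gains. The achievability results assume

$$a_{ii}\notin\mathbb F\quad\text{for all } i. \tag{2}$$

Since $\mathbb F$ is countable, this excludes countably many values of each direct gain. By [9], some such exclusion is necessary even without a relay. The outer bounds do not use (2).

### A. IC-OBR Type-I

The OBRC consists of $2K$ orthogonal Gaussian links with nonzero gains. The link from $S_i$ to the relay is used $\eta_{iR}n$ times and has output $Y_{iR}$. The link from the relay to $D_i$ is used $\eta_{Ri}n$ times and has output $Y_{Ri}$.

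### B. IC-OBR Type-II

The OBRC consists of a multiple-access channel used $\eta_{MAC}n$ times and a broadcast channel used $\eta_{BC}n$ times:

$$Y_R=\sum_j b_jX_{jR}+Z_R,\qquad Y_{Ri}=c_iX_R+Z_{Ri},$$

with all $b_j,c_i\ne0$. We write $\beta=\min\{\eta_{MAC},\eta_{BC}\}$.

In Section IV-D, $N$ relays share these two bands. Relay $k$ receives $\sum_j b_{jk}X_{jR}$ plus noise, and $D_i$ receives $\sum_k c_{ki}X_{Rk}$ plus noise.

In all models, each source maps its message to its IC and OBRC codewords. Each relay transmits an arbitrary function of its own received sequence. Destination $D_i$ decodes from its two received sequences, and the average error probability must vanish.

### C. DoF Region and Separability

The DoF region is the closure of the set of $d\in\mathbb R_+^K$ for which there are achievable rates with $\liminf_{P\to\infty}R_i/\mathcal C(P)\ge d_i$ for all $i$.

Separable operation uses independent codes on the IC and the OBRC. It achieves the Minkowski sum of the DoF region $\mathcal D_{IC}$ of the IC and that of the OBRC. We call it *optimal* if this sum is the whole DoF region. The bandwidths are fixed except in Section IV-E.

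## III. Analysis of IC-OBR Type-I

Signal relaying gives user $i$ up to $\sigma_i=\min\{\eta_{iR},\eta_{Ri}\}$ DoF. The bandwidth then left on the path from $S_j$ to $D_i$ is

$$e_{ji}=\min\{\eta_{jR}-\sigma_j,\ \eta_{Ri}-\sigma_i\}.$$

This is the DoF version of the excess rate of [1].

**Proposition 1 (DoF region for IC-OBR Type-I):** Under (2), the DoF region is the set of $d\ge0$ satisfying

$$d_i\le1+\sigma_i\quad\text{for all } i, \tag{3a}$$

$$d_i+d_j\le1+\sigma_i+\sigma_j+e_{ji}\quad\text{for all } i\ne j\text{ with }a_{ji}\ne0. \tag{3b}$$

Separable operation is optimal if and only if there is no pair $i\neq j$ with $a_{ji}\ne0$, $a_{ij}=0$ and $e_{ji}>0$.

*Proof:* Appendix C.

**Remark 1:** Setting all OBRC bandwidths to zero gives

$$\mathcal D_{IC}=\{d\in[0,1]^K:\ d_i+d_j\le1\text{ whenever } i\neq j,\ a_{ji}\ne0\}. \tag{4}$$

Both (3) and (4) depend only on which cross gains are nonzero. With a shared downlink, their values matter too.

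## IV. Analysis of IC-OBR Type-II

A *layer* is a pair $(S,E)$, where $S\subseteq[K]$ and $E$ is a subspace of $\mathbb R^S$. In a layer, the sources in $S$ send one symbol each. The relay broadcasts $|S|-\dim E$ linear combinations, which determine the symbol vector modulo $E$. The number of unknowns left at $D_i$ is

$$\ell_i(E)=\dim\{(x_i,V_i(x)):x\in E\}\in\{0,1,2\}.$$

Only the tuple $(S,\dim E,\ell_1(E),\dots,\ell_K(E))$ matters. We keep one layer for each of the finitely many tuples that occur. Let $\mathcal D(\beta)$ be the set of $d\ge0$ for which there are weights $\lambda_{S,E}\ge0$ with

$$d_i\le\sum_{(S,E):\,i\in S}\lambda_{S,E}\quad\text{for all } i, \tag{5a}$$

$$\sum_{(S,E)}\lambda_{S,E}\,\ell_i(E)\le1\quad\text{for all } i, \tag{5b}$$

$$\sum_{(S,E)}\lambda_{S,E}\,(|S|-\dim E)\le\beta. \tag{5c}$$

This polytope depends only on $\beta$ and the cross gains. The layer $(\{i\},\{0\})$ is signal relaying, and the layers $(S,\mathbb R^S)$ are alignment without the relay. Layers with $\{0\}\ne E\ne\mathbb R^S$ couple the two bands.

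### A. Outer Bound

**Proposition 2 (Outer bound for IC-OBR Type-II):** For all channel gains and every $w\in\mathbb R_+^K$, achievable rates satisfy

$$\sum_i w_iR_i\le\mathcal C(P)\max_{d\in\mathcal D(\beta)}\sum_iw_id_i+\kappa,$$

where $\kappa$ does not depend on $P$.

*Proof:* Appendix D.

**Remark 2:** The proof uses the OBRC only through the total information that its outputs carry about the messages. For example, the bound holds with $\beta=\eta_{BC}$ even if the relay knows all the messages.

### B. Achievable Region

**Proposition 3 (Achievable region for IC-OBR Type-II):** Under (2), the DoF region contains $\mathcal D(\beta)$.

*Proof:* Appendix E.

### C. DoF Results for Fixed OBRC Bandwidth Allocation

The two bounds meet, which gives the main result.

**Proposition 4 (DoF region for IC-OBR Type-II):** For every $K$, every matrix of cross gains, all direct gains satisfying (2), and all bandwidths, the DoF region is $\mathcal D(\beta)$.

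*Proof:* The polytope $\mathcal D(\beta)$ is closed under decreasing coordinates within $\mathbb R_+^K$. It is therefore determined by its supporting inequalities with $w\ge0$. Apply Propositions 2 and 3. $\Box$

We next identify the channels on which interference forwarding is needed. For $|S|\ge2$, define

$$\tau(S)=\min\Big\{\sum_{i\in S}\mu_i:\ \mu\ge0,\ \ \dim E\le\sum_{i\in S}\mu_i\ell_i(E)\text{ for all }E\subseteq\mathbb R^S\Big\}. \tag{6}$$

The choice $\mu_i=1$ is feasible, and $E=\mathbb R^S$ shows that $\tau(S)\ge|S|/2$. We call a fully connected IC *regular* if $\tau(S)=|S|/2$ for every $S$ with $|S|\ge2$.

**Proposition 5 (Separability):** Consider a fully connected IC satisfying (2), and let $\beta>0$.

(*i*) Separable operation is optimal if and only if the IC is regular.

(*ii*) The IC is regular if $\det[(i-j)a_{ji}]_{i,j\in S}\ne0$ for every $S$ with $|S|\ge2$. This holds for almost all cross gains.

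(*iii*) For $K=3$, the IC is regular if and only if $a_{12}a_{23}a_{31}\ne a_{21}a_{32}a_{13}$.

*Proof:* Appendix F.

**Remark 3:** The condition does not depend on $\beta$. If joint coding helps at one relay bandwidth, it helps at every positive bandwidth. Regularity says that, for each $S$, the rank-two maps $x\mapsto(x_i,V_i(x))$, $i\in S$, have a nonempty Brascamp–Lieb polytope on $\mathbb R^S$. Such polytopes are described by fractional matroid matchings [18].

**Proposition 6 (Value of the relay):** For a fully connected IC satisfying (2), the sum DoF $d_\Sigma$ obeys

$$\frac K2+\beta\ \le\ d_\Sigma\ \le\ \min\Big\{\frac K2(1+\beta),\ K-1+\beta\Big\}. \tag{7}$$

The lower bound is attained by every regular IC. The upper bound is attained whenever the cross gains have the product form $a_{ji}=u_jv_i$, and in particular when they are all equal.

*Proof:* Appendix G.

**Remark 4:** For product-form gains, the single combination $\sum_ju_jx_j$ removes the interference at every destination. A common sum plays a similar role in the feedback schemes of [19]. At $\beta=1$, joint coding achieves $K$ DoF, whereas separable operation achieves $K/2+1$. The two sides of (7) coincide for $K=2$, so this gain first appears with three users.

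### D. Multiple Relays

**Proposition 7 (DoF region with $N$ relays):** Consider a regular IC satisfying (2). For every $N\ge1$, all bandwidths and almost all OBRC gains, the DoF region is

$$\mathcal D_{IC}+\beta\Big\{r\in[0,1]^K:\ \sum_ir_i\le N\Big\}, \tag{8}$$

and it is achieved by separable operation. In particular, $d_\Sigma=K/2+\beta\min\{K,N\}$. The outer bound holds for all OBRC gains.

*Proof:* Appendix H.

### E. DoF Results for Variable OBRC Bandwidth Allocation

Suppose that only $\eta=\eta_{MAC}+\eta_{BC}$ is fixed. The regions in Propositions 4 and 7 depend on the split only through $\beta$, and they increase with $\beta$. An equal split is therefore optimal for the entire region, and both results hold with $\beta=\eta/2$.

## V. Concluding Remarks

For a single relay, the DoF region of the $K$-user IC-OBR has been determined for every cross-gain matrix, under condition (2) on the direct gains. With separate relay links, interference forwarding adds DoF only when some pair of users interferes in one direction. With a shared downlink and a fully connected IC, it adds DoF exactly when the IC is not regular, and the gain can grow linearly with $K$.

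Several cases remain open. These include multiple relays with non-regular cross gains, link strengths that scale with different powers of $P$, and direct gains that violate (2).

## Appendix

In the converse proofs, signals denote entire sequences, information quantities are divided by $n$, and $C=\mathcal C(P)$. We write $W$ for all the messages and $W_{-i}$ for all but $W_i$.

The relation $f\lesssim g$ means $f\le g+\kappa$. The constant $\kappa$ may depend on the gains, the bandwidths, and any fixed weights or subspaces, but not on $P$, $n$ or the code. For each $P$, we take $n$ large enough that the error terms in Fano's inequality are at most one.

### A. Information Inequalities

Let $X$ be the $K\times n$ array of IC inputs. Let $J$ be any random variable such that $(X,J)$ is independent of the standard Gaussian arrays $Z,Z'$ used below.

Let $\mathcal L$ be the space of linear forms on $\mathbb R^K$. For a subspace $U\subseteq\mathcal L$, let the rows of $M_U$ be an orthonormal basis of $U$, and set

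$$\phi(U)=I(X;M_UX+Z\mid J),\qquad\phi(\{0\})=0.$$

**Lemma 1:** If the rows of $M$ lie in the row space of $M'$, then

$$I(X;MX+Z\mid J)\lesssim I(X;M'X+Z'\mid J). \tag{9}$$

In particular, $\phi(U)\lesssim\phi(U')$ for $U\subseteq U'$. Moreover, for all subspaces $U,U'$,

$$\phi(U+U')+\phi(U\cap U')\lesssim\phi(U)+\phi(U'). \tag{10}$$

*Proof:* Write $M=TM'$. Then

$$I(X;MX+Z\mid M'X+Z',J)\le h(Z-TZ')-h(Z)=\tfrac12\log\det(I+TT^{\mathsf T}),$$

and the chain rule gives (9).

Let $O,O',O''$ be the observations associated with $U,U',U\cap U'$, with independent noises. They are conditionally independent given $(X,J)$, so

$$I(X;O,O',O''|J)+I(X;O''|J)\le I(X;O,O''|J)+I(X;O',O''|J).$$

By (9), each term is within a constant of the corresponding term of (10). $\Box$

The next proof follows the induction of [15], [16], using only Lemma 1.

**Lemma 2:** Let $A\subseteq U_k\subseteq B\subseteq\mathcal L$ be finitely many subspaces. Suppose that $\gamma_k\ge0$ satisfy

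$$\dim B-\dim G\le\sum_k\gamma_k\big[\dim(U_k+G)-\dim G\big] \tag{11}$$

for every subspace $G$ with $A\subseteq G\subseteq B$. Then

$$\phi(B)-\phi(A)\lesssim\sum_k\gamma_k\big[\phi(U_k)-\phi(A)\big].$$

*Proof:* We use induction on $\dim B-\dim A$. The case $A=B$ is trivial.

Only finitely many distinct inequalities occur in (11), so the admissible $\gamma$ form a polyhedron in the nonnegative orthant. Each of its points dominates a convex combination of its vertices. Since $\phi(A)\lesssim\phi(U_k)$, it suffices to treat a vertex $\gamma$.

Suppose first that (11) is an equality for some $G$ strictly between $A$ and $B$. The subspaces $U_k+G$ satisfy the hypothesis between $G$ and $B$. For $A\subseteq G'\subseteq G$, we have

$$\dim((U_k\cap G)+G')-\dim G'=\big[\dim(U_k+G')-\dim G'\big]-\big[\dim(U_k+G)-\dim G\big].$$

Subtracting the equality at $G$ from (11) at $G'$ thus shows that the subspaces $U_k\cap G$ satisfy the hypothesis between $A$ and $G$. Adding the two inductive bounds gives

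$$\phi(B)-\phi(A)\lesssim\sum_k\gamma_k\big[\phi(U_k+G)-\phi(G)+\phi(U_k\cap G)-\phi(A)\big].$$

Inequality (10) completes this case.

Otherwise, the only nontrivial instance of (11) that can be tight is $G=A$. The vertex then has exactly one nonzero coordinate, say $\gamma_1$. Taking $G=U_1$ in (11) gives $U_1=B$, and taking $G=A$ gives $\gamma_1\ge1$. The claim follows.

Every subspace chosen in this argument depends only on the given subspaces. The constant is therefore independent of $(X,J)$ and $n$. $\Box$

To apply the lemma, write $G$ as the space of forms vanishing on a subspace $E\subseteq\mathbb R^K$. Then $K-\dim G=\dim E$, and $\dim(U+G)-\dim G$ is the dimension of the restriction of $U$ to $E$.

### B. Constellations and Modulation

**Lemma 3:** Let $\mathcal T\subset\mathbb F$ be finite and contain $0$ and $1$, and let $\epsilon>0$. There are finite sets $\mathcal A\subseteq\mathcal A'\subset\mathbb F$, with $0\in\mathcal A$ and $|\mathcal A|\ge2$, such that

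$$\log|\mathcal A'|\le(1+\epsilon)\log|\mathcal A|$$

and $\sum_{j=1}^Kt_jx_j\in\mathcal A'$ for all $t_j\in\mathcal T$ and $x_j\in\mathcal A$.

*Proof:* Let $\Lambda_s$ be the additive group generated by products of at most $s$ elements of $\mathcal T$. It is free abelian, of rank $\rho_s$ between $1$ and $(s+1)^{|\mathcal T|}$. Hence $\rho_{s+1}\le(1+\epsilon/2)\rho_s$ for some $s$.

Fix bases of $\Lambda_s$ and $\Lambda_{s+1}$. Let $\mathcal A\subset\Lambda_s$ consist of the elements with coordinates in $[-Q,Q]$, and let $\mathcal A'\subset\Lambda_{s+1}$ consist of those with coordinates in $[-cQ,cQ]$. A sufficiently large $c$, independent of $Q$, gives the required inclusions. As $Q\to\infty$, the ratio $\log|\mathcal A'|/\log|\mathcal A|$ tends to $\rho_{s+1}/\rho_s$. $\Box$

Fix $\epsilon\in(0,1/3)$ and such sets, independently of $P$. We code over blocks of $m$ IC uses. Here $m$ is fixed and large enough that $\lfloor\gamma m\rfloor\ge(1-\epsilon)\gamma m$ for each positive bandwidth $\gamma$ in use. The IC has $\gamma=1$. Put

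$$L=\Big\lfloor\frac{(1-3\epsilon)\,m\,\mathcal C(P)}{\log|\mathcal A|}\Big\rfloor,\qquad\alpha=\frac{\sqrt P}{\log^2P}.$$

To *modulate* a sequence $(y_k)$ on a link of bandwidth $\gamma$ is to transmit

$$\alpha\sum_k\theta_{tk}y_k,\qquad t=1,\dots,\lfloor\gamma m\rfloor.$$

The coefficients $\theta_{tk}$ are i.i.d. uniform on $[0,1]$. They are shared by all transmitters on that link and known to the receivers. For a sequence of length $O(\log P)$ with bounded entries, the power constraint holds for large $P$.

**Lemma 4:** Let $y$ have length $O(\log P)$ and entries in a fixed finite set $\mathcal B\subset\mathbb R$. Suppose that the receiver has a list of at most $|\mathcal A'|^{\gamma L+1}$ such sequences, containing $y$. Suppose also that $y$ and the list are independent of the coefficients and the noise. Then $y$ can be recovered from its modulated version in unit Gaussian noise, with error probability tending to zero as $P\to\infty$.

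*Proof:* Choose the unique list member whose modulated version is within $\log P$ of the observation in every coordinate. The true sequence passes this test with probability tending to one.

Let $\delta$ be the minimum distance of $\mathcal B$. For $y'\ne y$, the variables $\sum_k\theta_{tk}(y_k-y_k')$ are independent over $t$ and have densities at most $1/\delta$. The probability that $y$ and some other list member both pass is therefore at most

$$|\mathcal A'|\,(1+P)^{(1-2\epsilon)\gamma m/2}\Big(\frac{4\log P}{\alpha\delta}\Big)^{\lfloor\gamma m\rfloor},$$

which tends to zero. $\Box$

*Outer coding.* Suppose that each source $i$ sends $q_iL+O(1)$ independent uniform symbols from $\mathcal A$ per block, and that the destinations recover their symbols with probability tending to one. Fix values of the modulation coefficients for which this holds.

The blocks then form a memoryless interference channel. By Fano's inequality, the mutual information between user $i$'s symbols and their estimates is $(q_i-o(1))L\log|\mathcal A|$. Independent random outer codes, with the other users treated as noise, achieve these mutual informations [20, Ch. 6]. User $i$ thus obtains $(1-3\epsilon)q_i$ DoF, and we let $\epsilon\to0$.

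### C. Proof of Proposition 1

*Converse.* Each of the two links on the path $S_j$–relay–$D_j$ limits the information it carries, so $I(W_j;Y_{Rj}|W_{-j})\lesssim\sigma_jC$. Since $Y_j$ and $Y_{Rj}$ are independent given $W$, Fano's inequality gives

$$R_j\lesssim I(W_j;Y_j\mid W_{-j})+\sigma_jC. \tag{12}$$

This proves (3a).

Now let $a_{ji}\ne0$, and let $W'$ denote the messages other than $W_i,W_j$. Given $W_{-j}$, both $Y_i$ and $Y_j$ reduce to noisy multiples of $X_j$. By (9), we may replace $Y_j$ by $Y_i$ in (12). Also,

$$R_i\lesssim I(W_i;Y_i\mid W')+\eta_{Ri}C.$$

Adding these bounds and using $I(W_i,W_j;Y_i|W')\lesssim C$ gives

$$R_i+R_j\lesssim(1+\eta_{Ri}+\sigma_j)C.$$

Next give both destinations the relay's observations $T=(Y_{1R},\dots,Y_{KR})$. The same replacement gives

$$\begin{aligned}R_i+R_j&\lesssim I(W_i;Y_i,T\mid W')+I(W_j;Y_i,T\mid W_i,W')\\&=I(W_i,W_j;Y_i,T\mid W')\\&\lesssim(1+\eta_{iR}+\eta_{jR})C.\end{aligned}$$

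Since $\min\{\eta_{Ri}+\sigma_j,\ \eta_{iR}+\eta_{jR}\}=\sigma_i+\sigma_j+e_{ji}$, we obtain (3b).

*Achievability.* Let $d$ satisfy (3). Use bandwidth $\sigma_i$ on both links of user $i$ for signal relaying. It remains to deliver $q_i=\max\{d_i-\sigma_i,0\}$ DoF. These satisfy $q_i\le1$, and $q_i+q_j\le1+e_{ji}$ whenever $S_j$ interferes with $D_i$.

Let $\mathcal T$ contain the cross gains. Form vectors $x_1,\dots,x_L$ whose $j$th entries are uniform on $\mathcal A$ for $k\le q_jL$ and zero otherwise. Each source modulates its entries on the IC. Over its spare uplink bandwidth, $S_j$ also sends its entries with

$$(q_j-\eta_{jR}+\sigma_j)L<k\le q_jL.$$

Consider an index $k>(1-q_i)L$. Every interferer $j$ of $D_i$ that is active at $k$ has sent its entry to the relay, because $1-q_i\ge q_j-e_{ji}$. The relay can therefore compute $V_i(x_k)$.

Such an interferer exists only when $k\le(1-q_i+\eta_{Ri}-\sigma_i)L$. The relay sends these values of $V_i(x_k)$ to $D_i$ over the spare downlink bandwidth. Each spare bandwidth $\gamma>0$ carries at most $\gamma L+1$ symbols, and none are sent if $\gamma=0$. Lemma 4 applies to all these links.

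On the IC, $D_i$ observes the modulated sequence $a_{ii}x_{k,i}+V_i(x_k)$. At most $q_iL$ desired symbols and $(1-q_i)L$ interference values are unknown. Its list has size at most $|\mathcal A'|^L$, so Lemma 4 recovers the sequence. Since $x_{k,i},V_i(x_k)\in\mathbb F$ and $a_{ii}\notin\mathbb F$, each term determines $x_{k,i}$. Outer coding completes the proof of achievability.

*Separability.* Separable operation achieves (3) with every $e_{ji}$ replaced by zero. If $e_{ji}>0$, then $\eta_{Rj}=\sigma_j$ and hence $e_{ij}=0$. So a pair that interferes in both directions imposes the same constraint in both regions.

The regions can therefore differ only if there is a pair as in the statement. For such a pair, take $q_i=1$, $q_j=\min\{1,e_{ji}\}$, and all other $q_k=0$. Then $d=q+\sigma$ satisfies (3) and lies outside the separable region. $\Box$

### D. Proof of Proposition 2

Define $\phi$ with $J=(Y_{R1},\dots,Y_{RK})$. The IC noises are independent of $(W,J)$. Let $\mathcal X_S\subseteq\mathcal L$ be the span of the coordinate forms indexed by $S$, and put

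$$\phi_i=\phi(\mathcal X_{\{i\}}),\qquad U_i=\operatorname{span}\{x_i,V_i\}.$$

We first prove three bounds, allowing $N$ relays for later use.

The forms $x_i$ and $a_{ii}x_i+V_i$ span $U_i$, and $D_i$ decodes $W_i$ from $(Y_i,J)$. By (9),

$$\phi(U_i)\lesssim I(W;Y_i,X_i+Z'\mid J)\le I(W;Y_i\mid J)+H(W_i\mid Y_i,J)\lesssim C. \tag{13}$$

Since $X_i$ is a function of $W_i$,

$$\phi_i\lesssim R_i. \tag{14}$$

The uplink has $N$ outputs and the downlink has $N$ inputs. Data processing across either hop gives $I(W;J)\lesssim N\beta C$. By Fano's inequality and (9),

$$H(W|J)\lesssim I(W;Y_1,\dots,Y_K\mid J)\lesssim\phi(\mathcal L).$$

Therefore

$$\sum_iR_i\lesssim N\beta C+\phi(\mathcal L). \tag{15}$$

Now take $N=1$ and $w\ne0$. By linear-programming duality applied to (5), the maximum of $\sum_iw_id_i$ over $\mathcal D(\beta)$ equals the minimum of $\sum_i\mu_i+\nu\beta$ over $\mu,\nu\ge0$ satisfying

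$$\sum_{i\in S}w_i\le\sum_{i=1}^K\mu_i\ell_i(E)+\nu(|S|-\dim E)\quad\text{for all layers }(S,E). \tag{16}$$

Fix a minimizer. The layers $(\{i\},\{0\})$ give $\nu\ge w_i$, so $\nu>0$. For an arbitrary subspace $E$, take $S$ to be the set of coordinates that do not vanish identically on $E$. Then (16) reads

$$\nu\dim E\le\sum_{i\in S}(\nu-w_i)+\sum_i\mu_i\ell_i(E).$$

After division by $\nu$, this is exactly (11) for $A=\{0\}$, $B=\mathcal L$ and the subspaces $\mathcal X_{\{i\}}$ and $U_i$. Lemma 2 gives

$$\nu\phi(\mathcal L)\lesssim\sum_i(\nu-w_i)\phi_i+\sum_i\mu_i\phi(U_i).$$

Combining this with (13)–(15),

$$\begin{aligned}\sum_iw_iR_i&=\nu\sum_iR_i-\sum_i(\nu-w_i)R_i\\&\lesssim\nu\beta C+\nu\phi(\mathcal L)-\sum_i(\nu-w_i)\phi_i\\&\lesssim\Big(\nu\beta+\sum_i\mu_i\Big)C.\qquad\Box\end{aligned}$$

### E. Proof of Proposition 3

*Choice of layers.* The existence of $E\subseteq\mathbb R^S$ with prescribed $\dim E$ and $\ell_i(E)$ is expressed by the vanishing and nonvanishing of minors. These are polynomials in the entries of a basis of $E$, with coefficients in $\mathbb F$. The field $\mathbb F$ is real closed. By the Tarski–Seidenberg transfer principle [21], such a system has a solution over $\mathbb F$ whenever it has one over $\mathbb R$.

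We may thus choose each layer so that $E$ is the common kernel in $\mathbb R^S$ of $|S|-\dim E$ linear forms with coefficients in $\mathbb F$. Let $\mathcal T$ contain these coefficients and the cross gains.

*Encoding.* Fix $d$ and $\lambda$ satisfying (5). For each layer, form $\lfloor\lambda_{S,E}L\rfloor$ vectors whose entries are uniform on $\mathcal A$ in $S$ and zero outside $S$. Number all these vectors as $x_k$. Source $j$ owns the entries $x_{k,j}$ and modulates them on the IC.

For each $k$ and each defining form $f(x)=\sum_jf_jx_j$ of its layer, source $j$ forms $f_jx_{k,j}/b_j$. It modulates this sequence on the uplink, using bandwidth $\beta$.

*Relaying.* The relay observes the modulated sequence of the values $f(x_k)\in\mathcal A'$. By (5c), there are at most $\beta L$ of them, so Lemma 4 recovers them. The relay modulates them on the downlink, and every destination recovers them in the same way. If $\beta=0$, there are no such values.

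*Decoding.* The relayed values confine each $x_k$ to a coset of its subspace $E$. On this coset, the pair $(x_{k,i},V_i(x_k))$ ranges over an affine space of dimension $\ell_i(E)$. It is therefore determined by some $\ell_i(E)$ of its two coordinates, each of which lies in $\mathcal A'$.

By (5b), $D_i$ has a list of at most $|\mathcal A'|^L$ candidates for the sequence $a_{ii}x_{k,i}+V_i(x_k)$. Lemma 4 recovers this sequence from $Y_i$. By (2), it determines every $x_{k,i}$.

A union bound over the uplink, the downlink and the IC shows that the block error probability tends to zero. Outer coding then achieves $d$. $\Box$

### F. Proof of Proposition 5

(*i*) Sufficiency follows from the converse in Appendix H with $N=1$.

For necessity, suppose that $\tau(S)>|S|/2$, and let $w$ be the indicator of $S$. By (4), the largest value of $\sum_iw_id_i$ under separable operation is $|S|/2+\beta$.

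Let $(\mu,\nu)$ be a minimizer subject to (16). Then $\nu\ge1$, and the layer $(S,\mathbb R^S)$ gives

$$|S|\le2\sum_{i\in S}\mu_i+\sum_{i\notin S}\mu_i.$$

Hence $\sum_i\mu_i+\nu\beta\ge|S|/2+\beta$. Equality requires $\nu=1$, $\mu_i=0$ outside $S$, and $\sum_{i\in S}\mu_i=|S|/2$. In that case, (16) for the layers $(S,E)$ makes $\mu$ feasible in (6), a contradiction. The inequality is therefore strict, and Proposition 4 shows that separable operation is suboptimal.

(*ii*) Let $E\subseteq\mathbb R^S$. Map $(x,x')\in E\times E$ to the collection of pairs

$$\big(x_i+i\,x_i',\ V_i(x+i\,x')\big),\qquad i\in S.$$

The $i$th pair lies in a space of dimension $\ell_i(E)$. If all the pairs vanish, then $x_j=-jx_j'$ for $j\in S$, and so

$$\sum_{j\in S}(i-j)a_{ji}x_j'=0\quad\text{for all }i\in S.$$

The determinant condition forces $x'=x=0$. The map is thus injective, and $2\dim E\le\sum_{i\in S}\ell_i(E)$. So $\mu_i=1/2$ is feasible in (6).

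Each determinant is a nonzero polynomial in the cross gains, as is seen by supporting the gains on a cyclic permutation of $S$. It therefore vanishes only on a null set.

(*iii*) The determinants for $|S|=2$ are nonzero. For $S=[3]$, the determinant is $2(a_{21}a_{32}a_{13}-a_{12}a_{23}a_{31})$. If it vanishes, then $a_{ji}=u_jv_i$ with

$$u=(a_{12}a_{31}/a_{32},\ a_{21},\ a_{31}),\qquad v=(1,\ a_{32}/a_{31},\ a_{23}/a_{21}).$$

On the plane $E=\{x:\sum_ju_jx_j=0\}$ we have $V_i(x)=-u_iv_ix_i$, so $\ell_i(E)=1$. Thus $\tau([3])\ge2>3/2$. $\Box$

### G. Proof of Proposition 6

The lower bound is the separable sum DoF. It is attained for regular ICs by Proposition 5.

For the upper bound, we give two feasible points of (16) with all $w_i=1$.

First take $\mu_i=1/2$ and $\nu=K/2$, and write $r=|S|-\dim E$. If $r\ge2$, then (16) is immediate. If $r\le1$ and $|S|\ge2$, full connectivity gives $\ell_i(E)\ge2-r$ for $i\in S$. The right side of (16) is then at least $|S|+r(K-|S|)/2$. If $|S|=1$, the right side equals $K/2\ge1$. This point gives the bound $K(1+\beta)/2$.

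Next take $\nu=1$, $\mu_i=1$ for $i<K$, and $\mu_K=0$. The spaces $U_1,\dots,U_{K-1}$ span $\mathcal L$, so $\dim E\le\sum_{i<K}\ell_i(E)$. This point is feasible and gives the bound $K-1+\beta$.

For product-form gains, the hyperplane $E=\{x:\sum_ju_jx_j=0\}$ has $\ell_i(E)=1$ for all $i$. If $\beta\le1$, give weight $\beta$ to $([K],E)$ and weight $(1-\beta)/2$ to $([K],\mathbb R^K)$. If $\beta>1$, give weight one to $([K],E)$ and use the remaining $\beta-1$ for signal relaying. These choices attain the upper bound. $\Box$

### H. Proof of Proposition 7

*Achievability.* By [13, Theorem 2], a two-hop Gaussian network with $M$ sources, $M$ relays and $M$ destinations has $M$ DoF for almost all constant gains. Each user has at most one DoF, so each obtains exactly one.

Use this scheme for $\beta n$ channel uses on each hop, with any $M\le\min\{K,N\}$ users and $M$ relays. Time-sharing gives the second summand of (8). Coding separately on the IC gives the first.

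*Converse.* We keep the notation of Appendix D.

*Step 1.* We construct numbers $\xi_i\ge0$ such that, for $i\ne j$,

$$R_i\lesssim\beta C+\xi_i,\qquad\xi_i+\xi_j\lesssim C,\qquad\xi_i+\phi_j\lesssim C. \tag{17}$$

If $\beta=\eta_{BC}$, put $\xi_i=I(W_i;Y_i)$ and $\psi_j=I(X_j;X_j+Z')$. The first bound holds because $Y_{Ri}$ is a scalar output of bandwidth $\beta$. Since $a_{ji}\ne0$,

$$\xi_i+\psi_j\lesssim I(W_i;Y_i)+I(W_j;Y_i\mid W_{-j})\le I(W;Y_i)\lesssim C.$$

The other two bounds follow from $\xi_j\lesssim\psi_j$ and $\phi_j\le\psi_j$.

If $\beta=\eta_{MAC}$, write $\mathcal X_{-i}=\mathcal X_{[K]\setminus\{i\}}$ and put $\xi_i=\phi(\mathcal L)-\phi(\mathcal X_{-i})$. Source $i$ has a scalar uplink input, so $I(W_i;J|W_{-i})\lesssim\beta C$. Also,

$$H(W_i\mid J,W_{-i})\lesssim I(X;X_i+Z'\mid J,W_{-i})\le\xi_i.$$

The last step replaces $W_{-i}$ in the conditioning by noisy observations of the other inputs. This proves the first bound.

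Since $a_{ij}\ne0$, we have $U_j+\mathcal X_{-i}=\mathcal L$ and $U_j\cap\mathcal X_{-i}=\mathcal X_{\{j\}}$. Thus (10) and (13) give $\xi_i+\phi_j\lesssim C$. Finally, (10) gives $\xi_j\lesssim\phi_j$, which completes (17).

*Step 2.* Order the weights as $w_1\ge\dots\ge w_K\ge0$. Let $M=\min\{K,N\}$, and set $\omega=w_{N+1}$ if $N<K$ and $\omega=0$ otherwise. Put

$$w_i'=\min\{w_i,\omega\},\qquad\Phi=\omega\phi(\mathcal L)-\sum_i(\omega-w_i')\phi_i.$$

By (14) and (15), $\sum_iw_i'R_i\lesssim\omega N\beta C+\Phi$. Applying (17) to the remaining weights gives

$$\sum_iw_iR_i\lesssim\beta C\sum_{i\le M}w_i+\Phi+\sum_{i\le M}(w_i-\omega)\xi_i. \tag{18}$$

*Step 3.* We claim that

$$\Phi\lesssim\frac C2\sum_jw_j', \tag{19}$$

$$\Phi\lesssim w_i'\xi_i+\sum_{j\ne i}w_j'(C-\xi_i)\quad\text{for each }i\le M. \tag{20}$$

Both are trivial if $\omega=0$. Otherwise, at least $N+1\ge2$ users have $w_j'=\omega$.

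For (19), let $|S|\ge2$. Apply Lemma 2 between $\mathcal X_{S^c}$ and $\mathcal L$ to the spaces $U_i+\mathcal X_{S^c}$, $i\in S$, with the optimal weights of (6). By (10), (13) and regularity,

$$\phi(\mathcal L)-\sum_{j\notin S}\phi_j\lesssim\phi(\mathcal L)-\phi(\mathcal X_{S^c})\lesssim\sum_{i\in S}\mu_i\phi(U_i)\lesssim\frac{|S|}2C.$$

Take $S=\{j:w_j'>t\}$ and integrate over $0\le t<\omega$ to obtain (19).

For (20), choose $k\ne i$ with $w_k'=\omega$. The space $U_i$ and the coordinate forms outside $\{i,k\}$ span $\mathcal L$. By (10) and (13),

$$\Phi\lesssim\omega C+\sum_{j\notin\{i,k\}}w_j'\phi_j.$$

Now use $\phi_j\lesssim C-\xi_i$ and $\omega C=w_i'\xi_i+w_k'(C-\xi_i)$.

*Step 4.* Choose $i\le M$ with the largest $\xi_i$. If $\xi_i\le C/2$, then (19) bounds the last two terms of (18) by $\frac C2\sum_jw_j$, up to a constant. Otherwise, (17) and (20) bound them, up to a constant, by

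$$w_i\xi_i+(C-\xi_i)\sum_{j\ne i}w_j.$$

This is affine in $\xi_i$, and $C/2<\xi_i\lesssim C$. In both cases,

$$\sum_iw_iR_i\lesssim C\Big[\max\Big\{w_1,\ \frac12\sum_jw_j\Big\}+\beta\sum_{i\le M}w_i\Big].$$

The region $\mathcal D_{IC}$ contains the unit vectors and $(\frac12,\dots,\frac12)$. The bracket is therefore at most the maximum of $\sum_iw_id_i$ over (8). Since this holds for every $w\ge0$, the converse follows. $\Box$
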